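\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\check{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\begin{center}
{\large Classification of $R$-matrices of Braid-Monoid Type\\
and Exceptional Series at Roots of Unity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Yang-Baxter equation for the vertex models whose allowed configurations are those of the $R$-matrices built from the Birman-Wenzl-Murakami algebra and its dilute extension. For three or more pairs of conjugate states, and any number of self-conjugate states, we determine all regular solutions with non-null weights. We assume no quantum group symmetry, no braid-monoid relations and no additivity of the spectral parameter. For generic $q$ the known additive solutions are shown to be complete. We also find three infinite series that exist only at roots of unity and have no classical limit. Two are additive, with $q$ of order twelve, and one is non-additive, with $q$ of order eight. One of them gives Birman-Wenzl-Murakami representations outside the orthosymplectic family.
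\end{abstract}

\centerline{Keywords: Yang-Baxter equation, Vertex models, Braid-monoid algebras}

\section{Introduction}

Commuting transfer matrices \cite{BA} and factorized scattering \cite{ZZ} both rest on the Yang-Baxter equation. For a matrix $\R(u,v)$ acting on $\mathbb{C}^N\otimes\mathbb{C}^N$ it is the relation
\begin{equation}\label{yb}
\R_{12}(v,w)\R_{23}(u,w)\R_{12}(u,v)=\R_{23}(u,v)\R_{12}(u,w)\R_{23}(v,w).
\end{equation}
In this form it covers bosonic and fermionic edge variables alike. A solution is called additive when it depends only on $u-v$.

The trigonometric solutions for the classical Lie algebras are due to Bazhanov and Jimbo \cite{BAZ,JI}, and superalgebras were considered in \cite{BS}. Galleas and Martins \cite{GM} found explicit multiparametric $R$-matrices for many gradings by baxterizing \cite{CGX,GRI} representations of the Birman-Wenzl-Murakami algebra \cite{BWM} and of its dilute version. A two-colour baxterization is given in \cite{GW}. The orthosymplectic $R$-matrices have been derived from quantum affine superalgebras in \cite{MDGL} and, for all parity sequences, in \cite{HT}. All these matrices share one structure: two states are reflected or exchanged, and a conjugate pair may turn into another such pair.

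These works construct solutions, and leave open whether others exist with the same structure. For arbitrary $N$, direct solutions of the functional equations are available when pair conversion is absent \cite{PS,VL}. They are also available for constant braids of a triangular form, where one obtains the multiparametric orthosymplectic matrices \cite{IS}. With both pair conversion and a spectral parameter, the systematic studies known to us concern small $N$, notably the nineteen-vertex models \cite{PM,MA}.

The aim of this paper is to settle the question for any number $n\geq3$ of conjugate pairs. The answer is a single formula for the $R$-matrix and a short list of values of its constants. The list contains the vertex models of \cite{GM}, models of periplectic type, and three exceptional series in which $q$ is forced to be a root of unity. To our knowledge the completeness of the list and the exceptional series of arbitrary rank are new.

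The paper is arranged as follows. Section 2 defines the models and states the result. In section 3 we prove that the listed matrices solve Eq.~(\ref{yb}), and in section 4 that there are no others. Section 5 compares the list with earlier work and discusses the exceptional series. Section 6 contains our conclusions. Two technical steps are carried out in Appendices A and B.

\section{The vertex models}

Let $\al\to\al'$ be an involution of the $N$ states. A state is \emph{charged} if $\al'\neq\al$ and \emph{neutral} otherwise. We call $\{\al,\al'\}$ a \emph{species} and denote by $n$ the number of charged species. Several states are \emph{unrelated} if no two of them belong to the same species. In terms of the Weyl matrices $e_{\al\be}$ the models to be studied are
\begin{equation}\label{ans}
\R=\sum_{\al\neq\al'}a_\al\, e_{\al\al}\otimes e_{\al\al}
+\sum_{\be\neq\al,\al'}\left[b_{\al\be}\,e_{\be\al}\otimes e_{\al\be}+c_{\al\be}\,e_{\al\al}\otimes e_{\be\be}\right]
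+\sum_{\al,\be}d_{\al\be}\,e_{\al\be}\otimes e_{\al'\be'}.
\end{equation}
A solution of this form is \emph{admissible} if it is holomorphic near some point $(u_0,u_0)$, if $\R(u,u)=I$, and if $b_{\al\be}$ and $d_{\al\be}$ are not identically zero for unrelated $\al,\be$.

We regard as equivalent the solutions related by the following operations, which preserve Eq.~(\ref{yb}). The matrices $f$, $h$ and $G$ are diagonal.
\begin{enumerate}
\item[(i)] Scalar factors, relabeling of the states and local changes of the spectral variable.
\item[(ii)] Gauge transformations $\R\to[f(v)\otimes f(u)]\,\R\,[f(u)\otimes f(v)]^{-1}$.
\item[(iii)] Twists $\R\to[h(u)^{-1}\otimes I]\,\R\,[h(v)\otimes I]$ and $\R\to G\R G^{-1}$ \cite{RES}. Here $G\ket{\al\be}=G_{\al\be}\ket{\al\be}$, and $h_\al h_{\al'}$, $G_{\al\ga}G_{\al'\ga}$ and $G_{\ga\al}G_{\ga\al'}$ are independent of $\al$.
\item[(iv)] A constant change of basis that turns two neutral states into a charged pair. This is needed only in Appendix B.
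\end{enumerate}

We label the trigonometric case by $\theta=1$ and set $s(x)=\sinh x$, $t(x)=\coth x$. Each state is given a position $\ell_\al$ on the circle $\mathbb{R}/\mathbb{Z}$, and we define
\begin{equation}\label{psi}
\psi_{\al\be}(x)=\psi(\ell_\be-\ell_\al,x),\qquad
\psi(0,x)=\coth x,\qquad \psi(\ell,x)=\frac{e^{(1-2\ell)x}}{\sinh x}\quad(0<\ell<1).
\end{equation}
There are three arrangements of the positions, each attached to a sign $\ep$,
\begin{equation}\label{arr}
{\rm I}:\ \ep=1,\ \ell_{\al'}=-\ell_\al;\qquad
{\rm II}:\ \ep=-1,\ \ell_{\al'}=\ell_\al+\tfrac12;\qquad
{\rm III}:\ \ep=-1,\ \ell_{\al'}=\ell_\al .
\end{equation}
Distinct states have distinct positions, except for conjugate states in III. In the rational case, labeled by $\theta=0$, there are no positions. Then $\ep=\pm1$, $s(x)=x$ and $t(x)=\psi_{\al\be}(x)=1/x$.

All the solutions will be of the form
\begin{equation}\label{R}
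\R(u,v)=\sum_{\al,\be=1}^N\Big[\phi_{\al\be}\,e_{\be\al}\otimes e_{\al\be}
+\psi_{\al\be}(x)\,e_{\al\al}\otimes e_{\be\be}
+\frac{g_\al}{r_\be g_\be}\,\psi_{\be\al}(z)\,e_{\al\be'}\otimes e_{\al'\be}\Big],
\end{equation}
where
\[
x=u-v,\qquad z=v-\bar u,\qquad \bar u=\ep u-\eta,
\]
and $\eta=0$ if $\ep=-1$. The constants $g_\al$ and $r_\al$ are non-zero. With $k_\al=\phi_{\al\al}$ we require
\begin{gather}
r_\al r_{\al'}=\ep,\qquad \phi_{\al\be}=r_\al\,\phi_{\be'\al}\qquad\mbox{for all }\al,\be,\label{c1}\\
\phi_{\al\be}\phi_{\be\al}=\Phi\neq0\quad\mbox{for unrelated }\al,\be,\qquad
k_\al^2=\Phi+\theta\quad\mbox{for charged }\al.\label{c2}
\end{gather}
We also introduce the loop weights $\mu_\al=g_{\al'}/(r_\al g_\al)$. Eq.~(\ref{c1}) gives $\mu_\al\mu_{\al'}=\ep$ and $k_{\al'}=\ep k_\al$. For distinct neutral states $\al,\be$ it gives
\begin{equation}\label{neut}
\mu_\al=1/r_\al,\qquad (\mu_\al-1)k_\al=0,\qquad \mu_\al\mu_\be=1.
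\end{equation}
Conversely, take $k_\al$ and $\mu_\al$ with these properties, and any $r_\al$ for one state of each charged species. Then Eqs.~(\ref{c1},\ref{c2}) can be solved separately for each pair of species. They leave one free parameter if both species are charged, and a sign otherwise. It is therefore enough to list $k_\al$, $\mu_\al$ and $\eta$.

\emph{Rational families.} Here $\mu_\al=\pm1$ and $k_\al=K\mu_\al$, with $K^2=\Phi$. For $\ep=1$ there may be any number of neutral states, all with $\mu_\al=1$, and $2K\eta=2-\sum_\al\mu_\al$. For $\ep=-1$ there are no neutral states.

\emph{Families I and II.} Write $\Phi=4/\lambda^2$ with $\lambda=q-q^{-1}$. Label by $j=1,\dots,n$ the states with $0<\ell_1<\dots<\ell_n<\frac12$, after moving the origin if necessary in II. Each is either bosonic, $q_j=q$, or fermionic, $q_j=-q^{-1}$, and
\begin{equation}\label{list}
k_j=\frac{q_j+q_j^{-1}}{\lambda},\qquad
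\mu_j=\tau\,e^{-4\eta\ell_j}\,q_j\prod_{i=1}^jq_i^{-2},\qquad
e^{2\eta}=\tau\bar\tau\prod_{j=1}^nq_j^{-2}.
\end{equation}
In family II we have $\tau=\bar\tau=\pm\prod_jq_j$. In family I the points $0$ and $\frac12$ are called the \emph{ends}. Their contents fix $\tau$ and $\bar\tau$, respectively, as in Table 1. By Eq.~(\ref{neut}) an ordinary and an exceptional neutral state cannot occur together.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
Content of the end & $\tau$ & $\mu$ & $k$ & Condition\\ \hline
empty & $q$ or $-q^{-1}$ & & & none\\ \hline
ordinary neutral state & $\pm1$ & $1$ & $2\tau/\lambda$ & none\\ \hline
exceptional neutral state & $\lambda$ & $-1$ & $0$ & $\lambda^2=-1$\\ \hline
\end{tabular}
\caption{The ends in family I. At the end $\frac12$ read $\bar\tau$ for $\tau$.}
\end{table}

\emph{Family III.} The charged states have $\mu_\al=\pm1$, and there are two branches. In the first there are no neutral states and $k_\al\mu_\al$ is independent of $\al$. In the second $\Phi=-2$, that is $\lambda^2=-2$, and there are two neutral states, with $k=0$ and loop weights $i$ and $-i$. For charged $\al$, $k_\al\mu_\al$ is then the loop weight of the first neutral state met on moving from $\ell_\al$ in the positive direction.

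We can now state the main result.

\medskip
\noindent\emph{For every $n\geq1$ the matrices (\ref{R}) of the above families solve Eq.~(\ref{yb}). They are admissible up to a scalar factor, provided that $s(\eta)\neq0$ when $\ep=1$. Conversely, for $n\geq3$ every admissible solution is equivalent to one of them.}
\medskip

The statement on admissibility follows on multiplying Eq.~(\ref{R}) by $s(x)$. The other two are proved in the next two sections.

\section{The unitarity and Yang-Baxter relations}

Consider any matrix (\ref{R}) obeying Eqs.~(\ref{c1},\ref{c2}). We first show that it is unitary,
\begin{equation}\label{uni}
\R(v,u)\R(u,v)=\rho(x)I,\qquad \rho(x)=\Phi-s(x)^{-2},
\end{equation}
exactly when it belongs to the list. We shall use the properties
\begin{equation}\label{sym}
\psi_{\al\be}(-x)=-\psi_{\be\al}(x),\qquad \psi_{\be'\al'}(\ep x)=\ep\,\psi_{\al\be}(x).
\end{equation}
On the vectors $\ket{\al\be}$ with $\be\neq\al'$, Eq.~(\ref{uni}) is immediate from Eq.~(\ref{c2}). For the other vectors put $y=u-\ep v$ and
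\[
K_\al=k_\al\mu_\al,\qquad W(\ell)=\psi(\ell_\al-\ell,\eta+y)\,\psi(\ell_\be-\ell,\eta-y).
\]
Multiplication of the two matrices gives
\begin{gather}
\bra{\al\al'}\R(v,u)\R(u,v)\ket{\be\be'}=\delta_{\al\be}\left[k_\al^2+\psi_{\al\al'}(x)\psi_{\al\al'}(-x)\right]+\frac{g_\al}{\mu_\be g_\be}U_{\al\be},\label{prod}\\
U_{\al\be}=\sum_\ga\mu_\ga W(\ell_\ga)+K_\al\psi_{\al\be}(\eta-y)+K_\be\psi_{\be\al}(\eta+y)+J,\label{U}
\end{gather}
where $J=\psi_{\al\al'}(-x)\psi_{\be'\al}(z)+\psi_{\be'\al}(\eta+y)\psi_{\be\be'}(x)$. For $\ep=-1$ the two terms of $J$ cancel. For arrangement I we show in Appendix A that
\begin{equation}\label{J}
J=\chi-W(0)-W(\tfrac12),
\end{equation}
where $\chi=1$ if $\al=\be$ is neutral and $\chi=0$ otherwise. We set $\chi=0$ in II and III.

In the rational case Eq.~(\ref{U}) becomes
\[
(\eta^2-y^2)\,U_{\al\be}=\sum_\ga\mu_\ga-1-\ep+K_\al(\eta+y)+K_\be(\eta-y).
\]
This vanishes for all $\al\neq\be$ precisely when the $K_\al$ have a common value $K$ and $2K\eta=1+\ep-\sum_\ga\mu_\ga$. A charged pair gives $K^2=K_\al K_{\al'}=\Phi$. Neutral states then have $k_\al\neq0$, which forces $\mu_\al=\ep=1$. The diagonal elements equal $\rho$, and we obtain the rational families.

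We turn to the trigonometric case. In arrangement III the limits $y\to\pm\infty$ of $U_{\al\al'}=0$ give $\mu_\al+\mu_{\al'}=0$ for charged $\al$. Hence $\mu_\al=\pm1$ and $K_\al=K_{\al'}$, which we assume from now on. In all arrangements every occupied point $\ell$ then carries a single value $K_\ell$. Let $Q_\ell$ be the sum of the loop weights at $\ell$, reduced by one if $\ell$ is an end of arrangement I. Since $\psi(\pm0,x)=\coth x\pm1$, Eqs.~(\ref{U},\ref{J}) can be rewritten as
\begin{equation}\label{mass}
\begin{split}
U_{\al\be}={}&\sum_{\ell\ {\rm occupied}}\Big[\frac{Q_\ell+K_\ell}{2}W(\ell-0)+\frac{Q_\ell-K_\ell}{2}W(\ell+0)\Big]\\
&-\sum_{\ell\ {\rm empty\ end}}W(\ell)+\delta_{\ell_\al\ell_\be}(\chi-Q_{\ell_\al}).
\end{split}
\end{equation}

In the gap between two consecutive occupied points $\ell_-<\ell_+$, the function $W(\ell)$ is proportional to $e^{4\eta\ell}$. The contribution of this gap to Eq.~(\ref{mass}) therefore vanishes if
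\begin{equation}\label{gap}
(Q_{\ell_-}-K_{\ell_-})\,e^{4\eta\ell_-}+(Q_{\ell_+}+K_{\ell_+})\,e^{4\eta\ell_+}=
\begin{cases}2e^{4\eta\ell}&\mbox{if the gap contains an end }\ell,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}
These conditions are also necessary. Indeed, take $\ell_\al=\ell_-$ and $\ell_\be=\ell_+$. Up to a common factor, $e^{-4\eta\ell}W(\ell)$ equals $e^{-2y}$ on this gap and $e^{-2\eta}$ for $\ell_+<\ell<\ell_-+1$. The other gaps thus cannot cancel this one.

When Eqs.~(\ref{gap}) hold, only the last term of Eq.~(\ref{mass}) survives. The diagonal element (\ref{prod}) then equals $\rho$ for charged $\al$. For neutral $\al$ it does so exactly when
\begin{equation}\label{nd}
\Phi=k_\al^2-2+(1+\ep)\mu_\al .
\end{equation}

To solve these conditions in I and II, note that Eq.~(\ref{c2}) means $k_j\pm1=2q_j^{\pm1}/\lambda$ with $q_j\in\{q,-q^{-1}\}$. Put
\[
\hat\mu_j=\mu_je^{4\eta\ell_j},\qquad \tau=q_1\hat\mu_1,\qquad \bar\tau=e^{2\eta}q_n/\hat\mu_n .
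\]
The gap between $j$ and $j+1$, and the conjugate gap, both give $q_{j+1}\hat\mu_{j+1}=\hat\mu_j/q_j$. This is Eq.~(\ref{list}). In II the two remaining gaps both give $\tau=\bar\tau$.

In I an empty end at $0$ gives $\tau-\tau^{-1}=\lambda$, and an occupied one gives $2\tau^{\pm1}=\lambda(K_0\mp Q_0)$. By Eq.~(\ref{neut}) an occupied end has either $\mu=1$, $Q_0=0$, or $\mu=-1$, $K_0=0$, $Q_0=-2$. This yields Table 1, and Eq.~(\ref{nd}) holds in both cases. The end $\frac12$ gives the same relations for $\bar\tau$.

In III Eq.~(\ref{gap}) reads $K_{\ell_-}-Q_{\ell_-}=K_{\ell_+}+Q_{\ell_+}$. A charged species has $Q=0$, while a neutral state has $K=0$ and $Q=\pm i$. Going once around the circle excludes a single neutral state, and Eq.~(\ref{neut}) excludes three or more. Together with Eq.~(\ref{nd}) this leaves the two branches of family III.

Next we show that unitarity implies Eq.~(\ref{yb}). The idea of combining unitarity and crossing with Liouville's theorem goes back to Bazhanov \cite{BAZ}. The residue of the third term of Eq.~(\ref{R}) at $z=0$ is
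\[
E=\ket{g}\bra{\bar g},\qquad \ket{g}=\sum_\al g_\al\ket{\al\al'},\qquad \bra{\bar g}=\sum_\be(r_\be g_\be)^{-1}\bra{\be'\be}.
\]
Eqs.~(\ref{c1},\ref{sym}) imply
\[
g_\nu\bra{\al\be}\R(v,\bar u)\ket{\ga\nu}=r_\ga g_\al\bra{\be\nu'}\R(u,v)\ket{\al'\ga}.
\]
In this identity the first terms of Eq.~(\ref{R}) match, while the second and third are interchanged. The matrix $r={\rm diag}(r_\al)$ satisfies $[r\otimes r,\R]=0$, so we have the two crossing relations
\begin{equation}\label{cross}
\R_{12}(v,\bar u)\ket{g}_{23}=\R_{23}(u,v)\ket{g}_{12}\,r,\qquad
\bra{\bar g}_{12}\R_{23}(v,\bar u)=r\,\bra{\bar g}_{23}\R_{12}(u,v).
\end{equation}

Let $\mathcal{Y}$ be the left side of Eq.~(\ref{yb}) minus the right side. For $\theta=1$, each term of Eq.~(\ref{R}) obeys $\R(u,v+i\pi)=\Omega_1\R(u,v)\Omega_2^{-1}$ with $\Omega={\rm diag}(e^{-2\pi i\ell_\al})$. Hence $\mathcal{Y}\to\Omega_1\mathcal{Y}\Omega_3^{-1}$ under $w\to w+i\pi$. For generic $u,v$ it thus suffices to examine the simple poles at $w=v,u,\bar u,\bar v$. If two of them coincide their residues add.

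The residue at $w=v$ vanishes identically, and that at $w=u$ vanishes by Eq.~(\ref{uni}). The other two are
\begin{gather*}
\R_{12}(v,\bar u)E_{23}\R_{12}(u,v)-\R_{23}(u,v)E_{12}\R_{23}(v,\bar u),\\
E_{12}\R_{23}(u,\bar v)\R_{12}(u,v)-\R_{23}(u,v)\R_{12}(u,\bar v)E_{23}.
\end{gather*}
The first is zero by Eq.~(\ref{cross}). In the second, Eqs.~(\ref{uni},\ref{cross}) reduce both terms to $\rho\,\ket{g}_{12}\,r\,\bra{\bar g}_{23}$. So $\mathcal{Y}$ is entire and bounded in $w$, and equals its limit at $w\to-\infty$,
\[
\mathcal{Y}=S_{12}S_{23}\R_{12}(u,v)-\R_{23}(u,v)S_{12}S_{23},\qquad S=\lim_{w\to-\infty}\R(u,w).
\]

We repeat the argument in $v$. The constant matrix $S$ interchanges $\Omega_1$ and $\Omega_2$, so the shift $v\to v+i\pi$ conjugates $\mathcal{Y}$ by $\Omega_2$. The residue at $v=u$ is zero. That at $v=\bar u$ is the limit $w\to-\infty$ of
\[
\R_{12}(\bar u,w)\R_{23}(u,w)E_{12}-E_{23}\R_{12}(u,w)\R_{23}(\bar u,w),
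\]
where both terms equal $\rho(w-\bar u)\ket{g}_{23}\,r^{-1}\bra{\bar g}_{12}$. Therefore $\mathcal{Y}=S_{12}S_{23}S_{12}-S_{23}S_{12}S_{23}$.

Outside family III we have $S\ket{\al\be}=F_{\al\be}\ket{\be\al}$ for some numbers $F_{\al\be}$, and any such matrix satisfies the braid relation. In family III each charged species carries instead a six-vertex block of $S$, with $a_\pm=1\pm k_\al$, $c=2$, $\bar c=0$ and $b\bar b=k_\al^2-1$. This block is a braid because $a_\pm^2=ca_\pm+b\bar b$. For two states of this species and an unrelated state $\ga$, the braid relation requires only $F_{\al\ga}F_{\ga\al}=F_{\al'\ga}F_{\ga\al'}$. Both products equal $\Phi$. Thus $\mathcal{Y}=0$ in all cases.

\section{The functional relations}

We now take an admissible solution with $n\geq3$ and bring it to the form (\ref{R}--\ref{c2}). Setting $w=u$ in Eq.~(\ref{yb}) gives $[\R(v,u)\R(u,v)]\otimes I=I\otimes[\R(u,v)\R(v,u)]$. Together with the same relation for $u\leftrightarrow v$, this shows that $\R(v,u)\R(u,v)$ is a scalar. Section 3 will then place the solution in the list.

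We work near a generic point of the diagonal $u=v$. The superscripts $X,Y,Z$ denote the arguments $(u,v)$, $(u,w)$, $(v,w)$. A matrix element of Eq.~(\ref{yb}) is named by its initial and final states.

The following remark will be used several times. Let $M_{\al\be}=M_{\be\al}^{-1}$ be elements of an abelian group, defined for unrelated $\al,\be$. Then
\begin{equation}\label{cocy}
M_{\al\ga}M_{\ga\be}=M_{\al\be}\ \mbox{ for all unrelated }\al,\be,\ga\mbox{ with }\be\mbox{ charged}\quad\Longrightarrow\quad M_{\al\be}=g_\al/g_\be .
\end{equation}
To see this fix a charged $\be$ and set $g_\be=1$, $g_\al=M_{\al\be}$. The ratio $g_\al/M_{\al\be'}$ is independent of $\al$ and defines $g_{\be'}$.

\medskip
\emph{The exchange weights.} For unrelated $\al,\be,\ga$, the elements $\al\be\ga\to\be\ga\al$, $\al\be\ga\to\ga\al\be$ and $\be\ga\be'\to\al\ga\al'$ give, after cancellation of a non-null factor,
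\begin{equation}\label{bb}
b^X_{\al\be}b^Y_{\al\ga}=b^Y_{\al\be}b^X_{\al\ga},\qquad
b^Y_{\be\ga}b^Z_{\al\ga}=b^Z_{\be\ga}b^Y_{\al\ga},\qquad
b^X_{\be\ga}b^Z_{\ga\al}=b^Z_{\ga\be'}b^X_{\al'\ga}.
\end{equation}
So $b_{\al\be}/b_{\al\ga}$ depends only on its first argument, and $b_{\be\ga}/b_{\al\ga}$ only on its second. With three or more species, chains of such ratios connect all the exchange weights. Hence $b_{\al\be}=\phi_{\al\be}\,b(u,v)h_\be(u)\tilde h_\al(v)$ with constant $\phi_{\al\be}$.

The off-diagonal elements of the unitarity relation read
\[
c_{\al\be}(u,v)b_{\al\be}(v,u)+b_{\al\be}(u,v)c_{\be\al}(v,u)=0.
\]
Comparison with the same equation for $\al\leftrightarrow\be$, $u\leftrightarrow v$ shows that $b_{\al\be}/b_{\be\al}$ is symmetric in $u,v$. The products $h_\al\tilde h_\al$ are therefore proportional, and we may take $\tilde h_\al=1/h_\al$ with $h_\al(u_0)=1$.

The last of Eqs.~(\ref{bb}) now says that $h_\al h_{\al'}$ and $r_\ga=\phi_{\ga\al}/\phi_{\al'\ga}$ are independent of $\al$. We remove $h$ by a twist and divide by $b(u,v)$, so that $b_{\al\be}=\phi_{\al\be}$. Using $\phi_{\al\be}=r_\al\phi_{\be'\al}$ four times gives $r_\al r_{\al'}r_\be r_{\be'}=1$ for any two species. Since there are at least three, $r_\al r_{\al'}$ has a common value $\ep=\pm1$.

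\medskip
\emph{The reflection weights.} The element $\al\be\ga\to\be\al\ga$ is
\begin{equation}\label{fay}
c^X_{\al\be}c^Y_{\be\ga}+c^Y_{\al\ga}c^Z_{\be\al}=c^X_{\al\ga}c^Z_{\be\ga}.
\end{equation}
The normalized $\R$ has a pole of some order $m\geq1$ at $u=v$. The leading part of Eq.~(\ref{fay}) is $(u-v)^m+(v-w)^m=(u-w)^m$, so $m=1$. We choose the spectral variable such that $\R=I/x+O(1)$.

Write $c=c_{\al\be}$ and $\bar c=c_{\be\al}$. The element $\al\be\al\to\al\be\al$ is
\begin{equation}\label{ccc}
c^X\bar c^{\,Y}c^Z=\bar c^{\,X}c^Y\bar c^{\,Z},
\end{equation}
so $c/\bar c$ has the form $f(u)^2/f(v)^2$. Now let $\al$ be charged, and put $a=a_\al$, $\Phi=\phi_{\al\be}\phi_{\be\al}$ and $\Lambda=c^Xc^Z/c^Y$. The elements $\al\al\be\to\al\be\al$, $\al\be\al\to\al\al\be$ and $\al\al\be\to\al\al\be$ are the six-vertex relations
\begin{equation}\label{six}
(a^X-a^Y)\Lambda=(c\bar c)^X,\qquad (a^Z-a^Y)\Lambda=(c\bar c)^Z,\qquad a^Y\Lambda=a^Xa^Z-\Phi .
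\end{equation}
They show that Baxter's invariant $(a^2+\Phi-c\bar c)/a$ takes the same value at $X$ and $Z$. It is thus a constant $2k$.

The limits $w\to v$ and $u\to v$ of the first two relations give $\partial_va=-\partial_ua=c\bar c$. So $a$ depends only on $x$ and obeys $da/dx=k^2-\Phi-(a-k)^2$, with a pole at $x=0$. The function $a_\al$ determines $k=k_\al$ and $\Phi$. The quantities $\Phi$ and $c\bar c$, and hence $k^2$, are symmetric in $\al,\be$. It follows that $\Phi$ and $k_\al^2$ are the same for all charged $\al$. After rescaling $u$ and $\R$ we have $k_\al^2-\Phi=\theta\in\{0,1\}$ and
\begin{equation}\label{aa}
a_\al=t(x)+k_\al,\qquad c_{\al\be}c_{\be\al}=s(x)^{-2}.
\end{equation}

For any unrelated states define $\kappa_{\al\be}=-\kappa_{\be\al}$ and the gauge invariant $\omega_{\al\be\ga}$ by
\[
c_{\al\be}/c_{\be\al}=1+2\kappa_{\al\be}\,x+O(x^2),\qquad \omega_{\al\be\ga}=\kappa_{\al\be}+\kappa_{\be\ga}+\kappa_{\ga\al}.
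\]
Fix a charged $\al$ and take the gauge $c_{\al\be}=c_{\be\al}=1/s(x)$. Eq.~(\ref{fay}) for the triple $(\be,\ga,\al)$ becomes $c^X_{\be\ga}+c^Z_{\ga\be}=t(u-v)+t(v-w)$. With its partner for $\be\leftrightarrow\ga$, this shows that $\omega_{\al\be\ga}$ is constant and
\[
c_{\be\ga}=t(x)+\omega_{\al\be\ga},\qquad c_{\ga\be}=t(x)-\omega_{\al\be\ga}.
\]
By Eq.~(\ref{ccc}) their ratio is an exponential, so $\omega_{\al\be\ga}\in\{0,\pm\theta\}$.

For $\theta=1$ the value zero means $c_{\be\ga}c_{\ga\be}=\coth^2x$. By Eq.~(\ref{aa}) this can happen only for two neutral states, which we then call \emph{twins}. For three neutral states Eq.~(\ref{fay}) gives
\[
\omega_{\al\be\ga}\omega_{\al\ga\nu}+\omega_{\al\ga\nu}\omega_{\al\nu\be}+\omega_{\al\nu\be}\omega_{\al\be\ga}=-1,
\]
while $\omega_{\be\ga\nu}=\omega_{\al\be\ga}+\omega_{\al\ga\nu}+\omega_{\al\nu\be}$. Hence a state has at most one twin. On every unrelated triple, $\omega$ is $0$ if the triple contains twins and $\pm1$ otherwise.

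By (\ref{cocy}) we can choose a gauge in which all $\kappa_{\al\be}$ are constant, and zero if $\theta=0$. Then $c_{\al\be}=e^{\kappa_{\al\be}x}/s(x)$, except for twins, where $c_{\al\be}=e^{\kappa_{\al\be}x}\,t(x)$.

\medskip
\emph{The conversion weights.} Put $D_{\al\be}=r_\be d_{\al\be'}$. For unrelated $\al,\ga$ and arbitrary $\be$, the element $\be'\be\ga\to\al\ga\al'$ is
\begin{equation}\label{M}
D^X_{\al\be}c^Z_{\al\ga}+D^X_{\ga\be}D^Y_{\al\ga}-D^Y_{\al\be}c^Z_{\be\ga}
=r_\be\, c^X_{\ga\al'}\left(\delta_{\be\al'}\,c^Y_{\al\ga}+\delta_{\be\ga'}\,D^Z_{\al\ga}\right).
\end{equation}
Here $c_{\be\be'}$ stands for $d_{\be\be}$, and $c_{\be\be}$ stands for $a_\be$ when $\be$ is charged.

If $P$ is the permutator, $P\R(-v,-u)P$ is another solution with the same normalization. Every relation therefore has a \emph{mirror} image, obtained by keeping $k_\al$ fixed and substituting
\[
\kappa_{\al\be}\to-\kappa_{\al\be},\qquad r_\al\to1/r_\al,\qquad D_{\al\be}(u,v)\to\ep D_{\al'\be'}(-v,-u).
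\]

Let $\be$ be charged and $T_\be=D_{\be\be}-k_\be$. For $\ga=\be$, Eq.~(\ref{M}) reads
\[
\frac{e^{\kappa_{\al\be}v}D_{\al\be}(u,v)}{e^{\kappa_{\al\be}w}D_{\al\be}(u,w)}=s(w-v)\left[t(w-v)+T_\be(u,v)\right].
\]
Its first two derivatives at $w=v$ give
\begin{equation}\label{ric}
\partial_v\log D_{\al\be}=\kappa_{\be\al}-T_\be,\qquad \partial_vT_\be=\theta-T_\be^2 .
\end{equation}
For unrelated $\al,\be,\ga$ the limit $w\to v$ of Eq.~(\ref{M}) now becomes
\begin{equation}\label{DD}
D_{\al\ga}D_{\ga\be}=(T_\be+\omega_{\al\be\ga})D_{\al\be}.
\end{equation}

Take all three states charged. Multiplying Eq.~(\ref{DD}) by its partner for $\al\leftrightarrow\ga$ gives $T_\be^2-\theta=D_{\al\ga}D_{\ga\al}\not\equiv0$, so $T_\be$ is not constant. The logarithmic $v$-derivative of Eq.~(\ref{DD}) gives $T_\ga=T_\be$. All charged states thus share one function $T$.

The mirror image of the second of Eqs.~(\ref{ric}) is $\partial_uT=-\ep[\theta-(T+p)^2]$, where $p=k_{\be'}-\ep k_\be$. Equality of the mixed derivatives requires $p\,(T^2+pT+\theta)=0$, so $p=0$. We conclude that
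\begin{equation}\label{T}
k_{\be'}=\ep k_\be,\qquad D_{\be\be}=t(z)+k_\be,\qquad z=v-\ep u+\eta ,
\end{equation}
with constant $\eta$. For $\ep=-1$ a shift of the spectral variable makes $\eta=0$.

Comparison of Eq.~(\ref{DD}) with its mirror image gives $\omega_{\al'\be'\ga'}=-\ep\,\omega_{\al\be\ga}$. By (\ref{cocy}) a gauge transformation replaces $\kappa_{\al\be}$ by $\frac12(\kappa_{\al\be}-\ep\kappa_{\al'\be'})$, after which
\begin{equation}\label{sg}
\kappa_{\al'\be'}=-\ep\,\kappa_{\al\be}.
\end{equation}
In any such gauge, Eq.~(\ref{ric}) and its mirror image give $D_{\al\be}=M_{\al\be}\,c_{\be\al}(z)$ for charged $\be$, with constant $M_{\al\be}$. We also have $[t(z)+\omega_{\al\be\ga}]\,c_{\be\al}(z)=c_{\be\ga}(z)c_{\ga\al}(z)$. Eq.~(\ref{DD}) then extends this form to a neutral second index, and shows that $M$ satisfies the hypotheses of (\ref{cocy}). Therefore
\begin{equation}\label{D}
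D_{\al\be}=\frac{g_\al}{g_\be}\,c_{\be\al}(z)\qquad\mbox{for all unrelated }\al,\be .
\end{equation}

\medskip
\emph{The positions.} It remains to find $d_{\al\al}$ and the constants $\kappa_{\al\be}$. Take $\be=\al'$ in Eq.~(\ref{M}), with $\al$ or $\ga$ charged, and let $w\to v$. With $\sigma_\ga=\kappa_{\al\ga}+\kappa_{\ga\al'}$ we obtain
\begin{equation}\label{ode}
(\partial_v+\sigma_\ga)\,d_{\al\al}=\frac{e^{\sigma_\ga x}}{s(x)^2}-\mu_{\al'}\frac{e^{-\sigma_\ga z}}{s(z)^2}.
\end{equation}

Let $\theta=1$ and let $\al$ be charged. Then $\sigma_{\ga'}=\ep\sigma_\ga$, and for unrelated $\ga,\nu$,
\[
\sigma_\ga-\sigma_\nu=\omega_{\al\ga\nu}-\omega_{\al'\ga\nu}\in\{0,\pm2\}.
\]
So $\sigma$ takes one value, or two values differing by $2$, unless $\ep=-1$ and $\sigma_\ga=-\sigma_{\ga'}=2$ for some $\ga$. In that case the difference of Eqs.~(\ref{ode}) for $\ga$ and $\ga'$ gives $d_{\al\al}=t(x)+\mu_{\al'}t(z)$, and their sum then gives $\mu_{\al'}=1$. The same argument for $\al'$ gives $\mu_\al=1$, contrary to $\mu_\al\mu_{\al'}=-1$. This case is therefore excluded.

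If $\sigma$ takes one value we call it $\kappa_{\al\al'}$ and say that $\al$ and $\al'$ are \emph{tied}. Twins are also said to be tied. If $\sigma$ takes two values we write them as $\kappa_{\al\al'}\pm1$, and the difference of the two equations (\ref{ode}) gives
\begin{equation}\label{duntied}
d_{\al\al}=\frac{e^{\kappa_{\al\al'}x}}{\sinh x}+\mu_{\al'}\frac{e^{-\kappa_{\al\al'}z}}{\sinh z}.
\end{equation}

Now $\kappa$ is defined on all pairs, is antisymmetric, and obeys Eq.~(\ref{sg}). On every triple, $\omega$ is $0$ if two members are tied and $\pm1$ otherwise. The identity $\omega_{\be\ga\nu}=\omega_{\al\be\ga}+\omega_{\al\ga\nu}+\omega_{\al\nu\be}$ shows that $\omega$ depends only on the classes of tied states. It also shows that, for fixed $\al$, the relation $\omega_{\al\be\ga}=1$ between $\be$ and $\ga$ has no three-cycles. Hence $\omega$ is the orientation function of a cyclic order of these classes.

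Place the classes in this order at the vertices of a regular polygon. By Eq.~(\ref{sg}), conjugation acts as a reflection if $\ep=1$, and as a half-turn or the identity if $\ep=-1$. These are the arrangements (\ref{arr}), with tied states at the same point. The exponents in Eq.~(\ref{psi}) have the same $\omega$ and also obey Eq.~(\ref{sg}). A last gauge transformation thus gives $c_{\al\be}=\psi_{\al\be}$.

For charged $\al$ put $\phi_{\al\al}=k_\al$ and $\phi_{\al'\al}=k_\al/r_\al$. Eqs.~(\ref{aa},\ref{T},\ref{D},\ref{duntied}) are then the weights of the matrix (\ref{R}). For two neutral states that are not twins, unitarity on $\ket{\be\ga}$ gives $\phi_{\be\ga}\phi_{\ga\be}=\Phi$.

In Appendix B we determine $d_{\al\al}$ in the cases not covered by Eq.~(\ref{duntied}). We also show there that all ties, other than those of conjugate states in III, are either impossible or removable by an equivalence. This completes the proof.

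\section{The exceptional series}

We first locate the known models in the list. The rational families are twists of the orthosymplectic $R$-matrices \cite{ZZ,KU} for $\ep=1$, and of Nazarov's periplectic $R$-matrix \cite{NA} for $\ep=-1$. Family II and the first branch of III are trigonometric analogues of the latter. They are needed for completeness, and we claim no priority for them.

No solution with $\ep=-1$ can be made additive by gauge transformations, twists or a change of variable. Indeed, gauge transformations and twists change the ratios
\[
\frac{c_{\al\be}c_{\be\al}}{b_{\al\be}b_{\be\al}}\propto s(x)^{-2},\qquad
\frac{d_{\al\be}d_{\be'\al'}}{b_{\be\al}b_{\al'\be'}}\propto s(z)^{-2}
\]
only by constants, and these two functions are independent when $z=u+v$.

In family I, moving the positions without changing their order is a gauge transformation. The ratio of two choices of $\phi_{\al\be}$ with the same $k_\al$ and $\mu_\al$ is an alternating bicharacter of the conserved charges, and so is produced by a twist. A model is thus specified by $q$, the grading and $(\tau,\bar\tau)$.

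Table 2 gives all the cases, up to $q\to-q$ and exchange of the ends. The matrices of \cite{GM} are identified by their weights $a_\al$ and by their parameters $\xi$ and $\zeta^2$, which correspond to $e^{-2\eta}$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|}\hline
$(\tau,\bar\tau)$ & $N$ & Model\\ \hline
$(q,q)$, $(1,q)$ & $2n$, $2n+1$ & $\R^{(1,2)}$ of \cite{GM}\\ \hline
$(q,-q^{-1})$, $(1,-q^{-1})$ & $2n$, $2n+1$ & $\R^{(1,1)}$ of \cite{GM}\\ \hline
$(-q^{-1},-q^{-1})$ & $2n$ & $\R^{(2,1)}$ of \cite{GM}\\ \hline
$(1,1)$ & $2n+2$ & dilute models of \cite{GM}\\ \hline
$(1,-1)$ & $2n+2$ & dilute baxterization with $\sigma=-1$ of \cite{GW}\\ \hline
$(\lambda,q)$, $(\lambda,-q^{-1})$ & $2n+1$ & first exceptional series\\ \hline
$(\lambda,\lambda)$ & $2n+2$ & second exceptional series\\ \hline
\end{tabular}
\caption{The models of family I.}
\end{table}

The branches of the dilute models of \cite{GM} all fall in one row. In the basis (\ref{ans}), their sign $\kappa_1$ multiplies the exchange weights of the vacancy. Their sign $\nu$ multiplies the exchange weights between the two neutral states. Both changes are twists, which may well alter the spectrum of the transfer matrix.

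The last two rows of Table 2 require $\lambda^2=-1$, so $q$ is a primitive twelfth root of unity. The third exceptional series is the second branch of family III. It has $N=2n+2$ and $\lambda^2=-2$, so $q$ is a primitive eighth root of unity.

These series are distinguished from all other models by a simple invariant. For a neutral state $\al$ the number
\[
r_\al=\lim_{v\to u}\frac{b_{\al\be}(u,v)}{b_{\be'\al}(u,v)}
\]
is unchanged by the operations (i)--(iii). It is $-1$ in the first two series and $\pm i$ in the third. It is $1$ in every other model, including those to which (iv) is applied in Appendix B.

As $r_\al$ takes only four values, it is constant in any connected holomorphic family of admissible solutions with $n\geq3$. The exceptional models therefore cannot be deformed within such a family to other values of $q$. In particular they have no classical limit, and they are not twisted specializations of the $R$-matrices of \cite{BAZ,JI,GM,HT}.

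As an example we write the first series for bosonic states and $q=e^{i\pi/6}$. Label the states by $-n\leq\al\leq n$ with $\al'=-\al$, and move all positions to $0$ while keeping their order. With ${\rm sgn}\,0=0$ we find
\begin{equation}\label{ex}
\begin{split}
\R(x)=\sum_{\al,\be=-n}^n\Big\{&\phi_{\al\be}\,e_{\be\al}\otimes e_{\al\be}+[\coth x+{\rm sgn}(\be-\al)]\,e_{\al\al}\otimes e_{\be\be}\\
&+\frac{g_\al}{r_\be g_\be}\,[\coth(\eta-x)+{\rm sgn}(\al-\be)]\,e_{\al,-\be}\otimes e_{-\al,\be}\Big\},
\end{split}
\end{equation}
where $e^{2\eta}$ is $q^{4-2n}$ or $-q^{2-2n}$. One choice of the constants is $r_0=-1$, $r_{\pm j}=1$, $g_0=1$, $g_{\pm j}=q^{\pm(j-2)}$ and
\[
\phi_{\al0}=\phi_{0\al}=-2i\,{\rm sgn}\,\al,\qquad \phi_{\al,\pm\al}=-i\sqrt3\quad(\al\neq0),\qquad \phi_{\al\be}=-2i\quad\mbox{otherwise}.
\]

This series leads back to the Birman-Wenzl-Murakami algebra. In the gauge of Eq.~(\ref{ex}), and for any grading, let $B^\pm=\frac\lambda2\lim_{x\to\pm\infty}\R(x)$. By Eqs.~(\ref{yb},\ref{uni}) these are mutually inverse braids, and clearly $B^+-B^-=\lambda(I-E)$. The contractions $\bra{\bar g}_{12}\ket{g}_{23}=r$ and $\bra{\bar g}_{23}\ket{g}_{12}=r^{-1}$, with the limits of Eq.~(\ref{cross}), give
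\[
E_iE_{i\pm1}E_i=E_i,\qquad B^+_{i\pm1}B^+_iE_{i\pm1}=E_iB^+_{i\pm1}B^+_i=E_iE_{i\pm1}.
\]
Finally, $E$ has rank one and commutes with $B^+$. The component $\ket{n,-n}$ of $B^+\ket{g}$ then shows that
\[
B^+E=EB^+=\Big(\lambda\prod_{j=1}^nq_j^{-2}\Big)E .
\]
We thus have representations in every odd dimension with $r_0=-1$, whereas those of \cite{GM} have $r_0=1$.

For $n=1$, Eq.~(\ref{ex}) is a nineteen-vertex model. In that case special solutions involving roots of unity have been known before \cite{DA,PM}.

\section{Conclusions}

We have determined all admissible solutions of the Yang-Baxter equation of the form (\ref{ans}) with at least three charged species. Unless $q$ is a primitive twelfth root of unity, the additive trigonometric ones are equivalent to the known braid-monoid baxterizations. At twelfth roots there are two further additive series. At eighth roots there is a non-additive series with two neutral states.

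The bound $n\geq3$ cannot simply be dropped. The Hubbard $R$-matrix \cite{SH} has the form (\ref{ans}) with $n=2$, and the genus five models of \cite{MA} have it with $n=1$. Our result shows that such models, with weights on curves of positive genus, have no admissible analogue of higher rank. Solutions in which some exchange or conversion weights vanish are not covered.

We have not identified a quantum algebra behind the exceptional series. Heckenberger's list of Nichols algebras \cite{HE} contains a series of type $B$ tied to a cube root of unity. That fact suggested looking for the first series, and it would be interesting to make the connection precise. The Bethe ansatz solution and the critical behaviour of these models also remain to be studied.

\section*{Appendix A: A trigonometric identity}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

With $a=\ell_\al$ and $b=\ell_\be$, Eq.~(\ref{J}) is the identity
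\begin{equation}\label{A}
\begin{split}
&\psi(-2a,-x)\,\psi(a+b,\eta-x)+\psi(-2b,x)\,\psi(a+b,\eta+x)\\
&\qquad+\sum_{\ell=0,1/2}\psi(a-\ell,\eta+x)\,\psi(b-\ell,\eta-x)=\chi .
\end{split}
\end{equation}
By continuity we may take $\eta$ generic. Under $x\to x+i\pi$ every term on the left acquires the factor $e^{2\pi i(b-a)}$. The poles of the first two terms at $x=0$ cancel. The residues at $x=\pm\eta$ vanish because
\[
\psi(\ell,2\eta)+\psi(\ell-\tfrac12,2\eta)=\psi(2\ell,\eta)=-\psi(-2\ell,-\eta),
\]
as follows from Eq.~(\ref{psi}).

The left side of Eq.~(\ref{A}) is thus entire and bounded, hence constant. As $x\to+\infty$ each term tends to zero, unless $a=b\in\{0,\frac12\}$. In that case the limit is $1+1-1=1$.

\section*{Appendix B: Coincident positions}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Suppose that $\theta=0$ or $\ell_{\al'}=\ell_\al$. In the gauge $c_{\al\be}=\psi_{\al\be}$ we then have $\sigma_\ga=0$. Eq.~(\ref{ode}) and its mirror image give
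\begin{equation}\label{B1}
d_{\al\al}=t(x)+\mu_{\al'}\,t(z)+m_\al ,
\end{equation}
with constant $m_\al$. The residue at $w=\bar u$ of Eq.~(\ref{M}) with $\be=\ga'$ is $d_{\ga\ga}(u,v)=\mu_{\ga'}d_{\ga'\ga'}(v,\bar u)$. It implies
\begin{equation}\label{B2}
m_\al=\mu_{\al'}m_{\al'}.
\end{equation}
For $\ep=-1$, applying this twice gives $m_\al=0$. For neutral $\al$ we set $k_\al=\phi_{\al\al}=m_\al$, and Eq.~(\ref{B2}) is the remaining case of Eq.~(\ref{c1}).

Now let $\al$ be charged and $\ep=1$. In the limit $x\to\infty$, the diagonal element of Eq.~(\ref{uni}) on $\ket{\al\al'}$ is
\[
m_\al^2-\theta(1-\mu_{\al'})^2+k_\al^2-\theta=\Phi .
\]
So $m_\al=0$ in the rational case, as Eq.~(\ref{R}) requires. For $\theta=1$ we get $m_\al=\pm(1-\mu_{\al'})$, and by Eq.~(\ref{B2}) $m_{\al'}=\mp(1-\mu_\al)$. Then
\[
d_{\al\al}=(\coth x\pm1)+\mu_{\al'}(\coth z\mp1),
\]
and $d_{\al'\al'}$ has the opposite signs. These are the weights (\ref{R}) for $\ell_{\al'}-\ell_\al=\pm0$, and a gauge transformation moves the two points apart.

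It remains to treat twins $\be,\ga$, for which $\mu_\be\mu_\ga=1$. Unitarity on $\ket{\be\ga}$ gives $\phi_{\be\ga}\phi_{\ga\be}=\Phi+1$, so $\Phi\neq-1$. On the plane spanned by $\ket{\be\be}$ and $\ket{\ga\ga}$, let $C={\rm diag}(k_\be,k_\ga)$ and let $E_0$ be the corresponding block of $E$. All entries of $E_0$ are non-zero, and $E_0^2=(\mu_\be+\mu_\ga)E_0$. The limit $v\to-\infty$ of Eq.~(\ref{uni}) is
\begin{equation}\label{B3}
(C-1+\ep E_0)(C+1-E_0)=\Phi .
\end{equation}
For $\ep=-1$ we have $C=0$ and $E_0^2=0$. This gives $\Phi=-1$, so there are no twins.

For $\ep=1$ the left side of Eq.~(\ref{B3}) is $C^2-1+(2-\mu_\be-\mu_\ga)E_0-[C,E_0]$. Its off-diagonal elements give $k_\be=k_\ga$ and $\mu_\be=\mu_\ga=1$, and its diagonal gives $k_\be^2=\Phi+1$. Hence $\phi_{\be\ga}=\phi_{\ga\be}=\pm k_\be$. For any other state $\al$ we have $\phi_{\al\be}^2=\phi_{\al\ga}^2=r_\al\Phi$.

The twist with $G_{\ga\al}=G_{\ga\al'}=-1$, and all other entries $1$, reverses the sign of the exchange weights between $\ga$ and the species of $\al$. By such twists we arrange that $\phi_{\be\ga}=k_\be$, and that $\be$ and $\ga$ have equal exchange weights with every other state.

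The plane of $\ket{\be}$ and $\ket{\ga}$ then enters $\R$ only through identity maps, permutations, and the symmetric tensor $g_\be\ket{\be\be}+g_\ga\ket{\ga\ga}$ with its inverse. In an isotropic basis for this tensor the twins become a tied charged pair, with $r=\mu=1$ and $m=0$. That case was treated above.

\end{document}
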